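\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\kup}[1]{\left\langle #1\right\rangle}

\title{Unoriented $SL(N)$ foams over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Unoriented foams have so far been evaluated only in characteristic two, and only for $SL(3)$ and $SL(4)$. We construct an evaluation with integer coefficients for unoriented $SL(N)$ foams, for every $N$. Singular points are cones over planar webs adorned with Kempe classes of colorings, and the missing sign is read off from the regions into which a foam cuts three-space. The rank of the resulting state space of a web is the number of its colorings. For $N=3$ this lifts the Khovanov--Robert theory to $\ZZ$. We also express the evaluation of $SL(4)$ foams with thick facets through that of $SL(3)$ foams, answering a question of Khovanov, Przytycki, Robert and Silvero.
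\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Khovanov's $SL(3)$ foams \cite{Kh} and the $GL(N)$ foams of Robert and Wagner \cite{RW} have evaluations with integer coefficients. These foams are oriented, and the signs in their evaluations come from the orientations.

Unoriented foams appeared in the instanton homology of Kronheimer and Mrowka, who remarked that Khovanov's definitions extend to non-bipartite webs only after reduction modulo two \cite[Section~1.2]{KM}. Khovanov and Robert \cite{KR1} defined the evaluation of unoriented $SL(3)$ foams in characteristic two. They showed that the state space of a web becomes projective, of rank the number of Tait colorings, once the discriminant is inverted. Khovanov, Przytycki, Robert and Silvero \cite{KPRS} built an $SL(4)$ theory over $\FF_2$, whose localized state spaces are free of rank the number of colorings.

Whether these theories lift to characteristic zero has remained unsettled. The literature records this as an obstruction rather than as a numbered question: the introduction of \cite{KPRS} describes characteristic two as forced by the absence of facet orientations, see also \cite[Section~1.2]{KS}. The signs of the oriented theory are not available, since an $SL(3)$ foam with a vertex has no compatible orientation. To our knowledge, no unoriented theory has been constructed for $N\ge5$ in any characteristic.

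In this paper we remove both restrictions. Let
\[
R'=\ZZ[X_1,\dots,X_N],\qquad R=(R')^{S_N},\qquad \D=\prod_{i<j}(X_i-X_j)^2,
\]
with $\deg X_i=2$. A coloring $c$ of a foam $F$ determines closed surfaces $F_{ij}(c)$ and a polynomial $P(F,c)$ coming from the dots. Definitions are in Section~\ref{sec:foams}.

\begin{thm}\label{thm:main}
Let $N\ge2$ and let $F\subset\RR^3$ be a closed unoriented $SL(N)$ foam. There is an explicit function $s$ from the colorings of $F$ to $\FF_2$, canonical up to adding a constant, such that
\begin{equation}\label{eq:eval}
\kup{F}=\sum_{c}\frac{(-1)^{s(c)}\,P(F,c)}{\prod_{i<j}(X_i-X_j)^{\chi(F_{ij}(c))/2}}
\end{equation}
is a homogeneous element of $R$. On the foams of \cite{KR1} it reduces modulo two to the evaluation defined there.
\end{thm}

The ambiguity by one overall sign cannot be removed, see Example~\ref{exa:theta}. We call a foam together with a choice of $s$ a \emph{signed foam}.

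\begin{thm}\label{thm:spaces}
The evaluation \eqref{eq:eval} gives a functor $\kup{\bullet}$ from webs and signed foams to graded $R$-modules. For every web $\Gamma$ the module $\kup{\Gamma}$ is finitely generated and torsion-free, and $\kup{\Gamma}[\D^{-1}]$ is a free $R[\D^{-1}]$-module of rank the number of colorings of $\Gamma$. If $\Gamma$ is connected and Kempe-small, then $\kup{\Gamma}$ itself is free.
\end{thm}

For $N=3$ the circle, digon, triangle and square decompositions of \cite{KR1} hold over $\ZZ$ (Proposition~\ref{prop:three}).

The third open question in the introduction of \cite{KPRS} asks whether the surjection $S_4\to S_3$ relates the evaluation of $SL(4)$ foams having only thick facets to that of $SL(3)$ foams. Proposition~\ref{prop:thick} gives such a relation, through the cubic resolvent. In its simplest form it involves a power of $2$, so that form is visible only in the integral theory.

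The construction has two ingredients. The first is due to Khovanov and Robert \cite{KR2}: a singular point may be a cone over a planar web, provided that it is adorned with a suitable Kempe class of colorings of that web. This handles all $N$ at once, without a list of vertex types. It is needed already for tetrahedral vertices, whose links can have several Kempe classes when $N\ge4$. The second ingredient is new. It is the sign \eqref{eq:sign}, which is defined on the complement of the bicolored surfaces and uses no orientation. Given the sign, poles cancel along Kempe moves as in \cite{RW,KR1}.

We adorn cones only with Kempe classes whose bicolored subgraphs are connected. This covers the tetrahedron and the dodecahedron, but not all homogeneous classes of \cite{KR2}. We make no claim about freeness of $\kup{\Gamma}$ over $R$ for a general web.

In Section~\ref{sec:foams} we define the sign and prove Theorem~\ref{thm:main}. In Section~\ref{sec:spaces} we study state spaces and prove Theorem~\ref{thm:spaces}. Section~\ref{sec:thick} treats thick $SL(4)$ foams.

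\section{Signed conical foams}\label{sec:foams}

\subsection{Colorings and Kempe moves}\label{sec:webs}

Elements of $\{1,\dots,N\}$ are called \emph{pigments}. We identify sets of pigments with vectors in $\FF_2^N$, writing $\ee_i$ for $\{i\}$ and $\one$ for the set of all pigments.

A \emph{web} is a finite PL graph $\Gamma$ in the plane or the two-sphere, with vertices of valence two or three and possibly with vertexless circles. Each edge has a \emph{thickness} in $\{0,\dots,N\}$, and each vertex $v$ has a \emph{parity} $\pi(v)\in\FF_2$. A \emph{coloring} $t$ assigns to each edge $e$ a set of pigments $t(e)$, of size equal to the thickness, so that
\begin{equation}\label{eq:flow}
\sum_{e\ni v}t(e)=\pi(v)\one
\end{equation}
at each vertex, a loop being counted twice. The set of colorings is denoted $\adm(\Gamma)$.

At an even trivalent vertex a pigment lies on zero or two of the half-edges, and at an odd one it lies on one or three. In both cases the thicknesses determine the number of pigments following each of the four patterns. Hence the local solutions of \eqref{eq:flow} at a vertex form at most one $S_N$-orbit, and the same holds at a bivalent vertex. We always assume that local solutions exist.

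\begin{exa}
\begin{enumerate}
\item For $N=3$, take all edges of thickness one and all vertices trivalent and odd. We call such webs \emph{thin}. Their colorings are Tait colorings.
\item For $N=4$, take thicknesses one and two, even trivalent vertices, and odd bivalent vertices on edges of thickness two. These are the webs and colorings of \cite{KPRS}.
\end{enumerate}
\end{exa}

For $i\ne j$, let $\Gamma_{ij}(t)$ be the union of the edges whose color contains exactly one of $i,j$. By \eqref{eq:flow} it is a disjoint union of circles; let $d_{ij}(t)$ be their number. A \emph{Kempe move} exchanges $i$ and $j$ along one of these circles. Kempe moves generate an equivalence relation on $\adm(\Gamma)$, whose classes are the \emph{Kempe classes}.

\begin{dfn}
A coloring $t$ is \emph{small} if $d_{ij}(t)\le1$ for all $i\ne j$. As in \cite{KR2}, a web is \emph{Kempe-small} if all its colorings are small.
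\end{dfn}

A Kempe move on a small coloring is a transposition of pigments. The Kempe class of a small coloring is therefore its $S_N$-orbit, and we call this class small too. A web without two disjoint cycles is Kempe-small. This applies to the circle, the $\Theta$-graph and the tetrahedron, with any number of bivalent vertices added.

\subsection{Foams}

A \emph{closed foam} is a compact two-dimensional PL complex $F\subset\RR^3$ divided into finitely many \emph{singular points}, \emph{seams} (open intervals or circles) and \emph{facets} (connected surfaces without boundary), with the following data and conditions.
\begin{itemize}
\item Each facet has a thickness and each seam has a parity.
\item A small ball around a point $p\in F$ meets $F$ in the cone over a connected web $\Gamma(p)$, whose edges come from facets and whose vertices come from seams.
\item If $p$ is on a facet, $\Gamma(p)$ is a circle. If $p$ is on a seam, $\Gamma(p)$ consists of two vertices joined by two or three edges.
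\item Each singular point $p$ is adorned with a small Kempe class $\kappa(p)$ of $\Gamma(p)$.
\end{itemize}
At a point $p$ of a facet or a seam, the colorings of $\Gamma(p)$ form a single small Kempe class, which we also denote $\kappa(p)$.

A foam may carry finitely many \emph{dots}. A dot is a point $p\in F$ together with an $S_N$-equivariant map from $\kappa(p)$ to the homogeneous elements of $R'$. For instance, a symmetric polynomial in $a$ variables defines a dot on a facet of thickness $a$: on a color $A$ it is evaluated at the $X_i$ with $i\in A$. The dots of \cite{KR1} are the maps $\{i\}\mapsto X_i$.

\subsection{Colorings}

A \emph{coloring} $c$ of $F$ assigns a set of pigments to each facet, so that the induced labeling $c_p$ of $\Gamma(p)$ belongs to $\kappa(p)$ for all $p\in F$. Denote the set of colorings by $\adm(F)$. Let $P(F,c)$ be the product of the values of the dots on the $c_p$.

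The components of $\RR^3\setminus F$ are the \emph{regions}. Regions, facets, seams and singular points are the \emph{strata}. We write $\chi_c$ for the Euler characteristic with compact supports, which is additive over strata.

Fix a coloring $c$. For a stratum $\sigma$, write $i\sim_\sigma j$ if the color of each facet whose closure contains $\sigma$ has either both or neither of $i,j$. This is an equivalence relation on pigments. For a region it has a single class. The \emph{bicolored surface} $F_{ij}(c)$ is the union of the strata with $i\not\sim_\sigma j$.

Near $p$, the set $F_{ij}(c)$ is the cone over $\Gamma(p)_{ij}(c_p)$, which is empty or a circle. Thus $F_{ij}(c)$ is a closed surface in $\RR^3$, and each of its components has even Euler characteristic. With square brackets denoting the truth value,
\begin{equation}\label{eq:chi}
\chi(F_{ij}(c))=\sum_\sigma\chi_c(\sigma)\,[i\not\sim_\sigma j].
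\end{equation}
The number $n(\sigma)$ of unordered pairs with $i\not\sim_\sigma j$ is determined by $\kappa(p)$ for $p\in\sigma$, and is zero for a region. Define the \emph{degree} of $F$ by
\[
d(F)=(\text{sum of the degrees of the dots})-\sum_\sigma\chi_c(\sigma)n(\sigma).
\]
By \eqref{eq:chi}, the last sum equals $\sum_{i<j}\chi(F_{ij}(c))$ for every $c$.

Let $\Sigma$ be a component of $F_{ab}(c)$. The \emph{Kempe move along $\Sigma$} adds $\ee_a+\ee_b$ to the colors of the facets in $\Sigma$. At a point $p\in\Sigma$ it applies the transposition $(a\,b)$ to the whole of $c_p$, because the facets at $p$ outside $\Sigma$ are not in $F_{ab}(c)$. At other points it does not change $c_p$. The result is therefore a coloring $c^\Sigma$, with the same surface $F_{ab}$.

\begin{lem}\label{lem:ell}
For $k\ne a,b$, the number
\[
\ell_k(\Sigma)=\frac12\sum_{\sigma\subset\Sigma}\chi_c(\sigma)\big([a\sim_\sigma k]-[b\sim_\sigma k]\big)
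\]
is an integer. The move along $\Sigma$ raises $\chi(F_{ak})$ by $2\ell_k(\Sigma)$, lowers $\chi(F_{bk})$ by $2\ell_k(\Sigma)$, and preserves $F_{kl}$ for $k,l\ne a,b$. It does not change $\ell_k(\Sigma')$ for the other components $\Sigma'$ of $F_{ab}(c)$.
\end{lem}

\begin{proof}
The move exchanges the roles of $a$ and $b$ in $\sim_\sigma$ for $\sigma\subset\Sigma$ and leaves the other relations $\sim_\sigma$ alone. Now use \eqref{eq:chi}. Integrality follows since $\chi(F_{ak})$ is even before and after the move.
\end{proof}

\subsection{Signs}

A \emph{probe} is a path $\gamma$ that starts far from $F$ and, apart from its endpoint, meets $F$ only in finitely many transverse crossings of facets. The endpoint may lie on any stratum $\sigma$. Given a coloring $c$, let $\rho(\gamma)\in\FF_2^N$ be the sum of the colors of the facets crossed by $\gamma$, and put
\[
s_\gamma(c)=\sum_{i<j,\ i\sim_\sigma j}\rho(\gamma)_i\ \in\FF_2 .
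\]

\begin{lem}\label{lem:probe}
If $\gamma$ and $\gamma'$ end on the same stratum $\sigma$, then $s_\gamma(c)+s_{\gamma'}(c)$ does not depend on $c$.
\end{lem}

\begin{proof}
Shorten both probes slightly. Join their initial points far from $F$, and join their ends by a generic path running close to $\sigma$. The latter crosses only facets adjacent to $\sigma$. The resulting loop bounds a singular disk in general position with respect to $F$. By \eqref{eq:flow}, the sum of the colors crossed by the loop is $\epsilon\one$, where $\epsilon$ counts the intersections of the disk with odd seams. Hence
\[
\delta(c):=\rho(\gamma)+\rho(\gamma')=\epsilon\one+\sum_{f}c(f),
\]
where $f$ runs over a list of facets adjacent to $\sigma$. Neither $\epsilon$ nor the list depends on $c$.

The set $\delta(c)$ is thus a union of classes of $\sim_\sigma$. Consequently $s_\gamma(c)+s_{\gamma'}(c)$ is the parity of the number of unordered pairs $i\sim_\sigma j$ contained in $\delta(c)$. On the facets adjacent to $\sigma$, any two colorings of $F$ differ by a permutation of pigments, since $\kappa(p)$ is one orbit. This permutation matches both the sets $\delta$ and the relations $\sim_\sigma$, so the two counts agree.
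\end{proof}

A \emph{marking} of $F$ is a finite collection of probes such that each bounded stratum $\sigma$ contains $\chi_c(\sigma)$ of their endpoints, modulo two. A \emph{sign function} on $F$ is a function
\[
s=\mathrm{const}+\sum_\gamma s_\gamma\ \colon\ \adm(F)\to\FF_2,
\]
the sum being over a marking. A probe ending in the unbounded region contributes a constant, by Lemma~\ref{lem:probe}. By the same lemma, a sign function is unique up to adding a constant. Choosing one probe $\gamma_\sigma$ for each bounded stratum, we may write it as
\begin{equation}\label{eq:sign}
s(c)=\mathrm{const}+\sum_{i<j}\ \sum_{\sigma\not\subset F_{ij}(c)}\chi_c(\sigma)\,\rho(\gamma_\sigma)_i .
\end{equation}

The next lemma is the main point of the paper. It is the rule on which the cancellation of poles rests in the oriented theory \cite{RW}.

\begin{lem}\label{lem:key}
Let $b=a+1$ and let $\Sigma$ be a component of $F_{ab}(c)$. Then
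\[
s(c^\Sigma)=s(c)+\chi(\Sigma)/2\pmod 2 .
\]
\end{lem}

\begin{proof}
Write $\rho_\sigma=\rho(\gamma_\sigma)$, and let $w_\sigma\in\FF_2$ count the crossings of $\gamma_\sigma$ with $\Sigma$. The move replaces $\rho_\sigma$ by $\rho_\sigma+w_\sigma(\ee_a+\ee_b)$. Let $W$ be the compact three-manifold bounded by $\Sigma$. For $\sigma\not\subset\Sigma$ we have $w_\sigma=1$ exactly when $\sigma\subset\operatorname{int}W$. We compute the change in \eqref{eq:sign} pair by pair, modulo two. Pairs disjoint from $\{a,b\}$ contribute nothing.

\emph{The pair $(a,b)$.} The surface $F_{ab}$ is unchanged, so the change is $\chi_c(\operatorname{int}W\setminus F_{ab})$. The components of $F_{ab}$ inside $W$ have even Euler characteristic, and
\[
\chi_c(\operatorname{int}W)=\chi(W)-\chi(\Sigma)=-\chi(\Sigma)/2 .
\]
This pair therefore contributes $\chi(\Sigma)/2$.

\emph{The pairs $(k,a)$ and $(k,b)$ with $k<a$.} The term of $\sigma$ is
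\[
\chi_c(\sigma)\,\rho_{\sigma,k}\big([k\sim_\sigma a]+[k\sim_\sigma b]\big),
\]
which does not change.

\emph{The pairs $(a,k)$ and $(b,k)$ with $k>b$.} Put $u_\sigma=[a\sim_\sigma k]$ and $v_\sigma=[b\sim_\sigma k]$. The term of $\sigma$ is $\chi_c(\sigma)(u_\sigma\rho_{\sigma,a}+v_\sigma\rho_{\sigma,b})$. The move exchanges $u_\sigma$ and $v_\sigma$ if $\sigma\subset\Sigma$, and preserves them otherwise. So the term changes by $\chi_c(\sigma)(u_\sigma+v_\sigma)z_\sigma$, where
\[
z_\sigma=\begin{cases}
w_\sigma,&\sigma\not\subset\Sigma,\\
w_\sigma+\rho_{\sigma,a}+\rho_{\sigma,b},&\sigma\subset\Sigma.
\end{cases}
\]
If $\sigma\not\subset F_{ab}$, then $u_\sigma=v_\sigma$ and there is no change.

We claim that $z_\sigma$ is constant on each component $\Sigma'$ of $F_{ab}$. For $\Sigma'\ne\Sigma$ it records whether $\Sigma'$ lies inside $W$. For $\Sigma'=\Sigma$, note that $\rho_{\sigma,a}+\rho_{\sigma,b}$ counts the crossings of $\gamma_\sigma$ with $F_{ab}$. Then $z_\sigma$ counts the crossings with $F_{ab}\setminus\Sigma$, and its parity is that of the number of other components enclosing $\Sigma$. This proves the claim.

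The total change is thus a linear combination of the numbers
\[
\sum_{\sigma\subset\Sigma'}\chi_c(\sigma)(u_\sigma+v_\sigma)\equiv2\ell_k(\Sigma'),
\]
and these are even by Lemma~\ref{lem:ell}.
\end{proof}

\subsection{Foam evaluation}

For a closed foam $F$ with a sign function $s$, let $\kup{F,c}$ be the term of $c$ in \eqref{eq:eval}. It is an element of $R''=R'[\D^{-1}]$, homogeneous of degree $d(F)$.

\begin{lem}\label{lem:sym}
For $w\in S_N$ we have $w\kup{F,c}=\kup{F,wc}$.
\end{lem}

\begin{proof}
It suffices to take $w=(a\,b)$ with $b=a+1$. The coloring $wc$ is obtained by Kempe moves along all components of $F_{ab}(c)$, so $s(wc)=s(c)+\chi(F_{ab}(c))/2$ by Lemma~\ref{lem:key}. The transposition $w$ negates $X_a-X_b$ and permutes the other $X_i-X_j$ with $i<j$. It therefore takes the denominator for $c$ to $(-1)^{\chi(F_{ab}(c))/2}$ times the denominator for $wc$. Finally, $wP(F,c)=P(F,wc)$.
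\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sym}, $\kup{F}$ is a symmetric element of $R''$. Since the $X_i-X_j$ are primes of $R'$, it is enough to show that $\kup{F}$ has no pole along $X_1=X_2$. Let $R'_{12}$ be the ring obtained from $R'$ by inverting all the other differences, and let $\tau=(1\,2)$.

Fix $c$, and let $\Sigma_1,\dots,\Sigma_m$ be the components of $F_{12}(c)$. For $S\subset\{1,\dots,m\}$, let $c^S$ be the result of the Kempe moves along the $\Sigma_r$ with $r\in S$. These families of $2^m$ colorings partition $\adm(F)$. Let $P_r$ be the product of the values at $c$ of the dots on $\Sigma_r$, and put
\[
A_r=\frac{P_r\prod_{k\ge3}(X_1-X_k)^{\ell_k(\Sigma_r)}}{(X_1-X_2)^{\chi(\Sigma_r)/2}} .
\]
Then $\kup{F,c}=U\prod_rA_r$, where $U\in R'_{12}$ collects the sign, the remaining dots and powers of the other differences.

By Lemmas~\ref{lem:ell} and~\ref{lem:key}, the move along $\Sigma_r$ replaces $P_r$ by $\tau P_r$ and multiplies the evaluation by
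\begin{equation}\label{eq:ratio}
(-1)^{\chi(\Sigma_r)/2}\prod_{k\ge3}\left(\frac{X_2-X_k}{X_1-X_k}\right)^{\ell_k(\Sigma_r)} .
\end{equation}
In other words, it replaces $A_r$ by $\tau A_r$. Hence
\[
\sum_S\kup{F,c^S}=U\prod_{r=1}^m(A_r+\tau A_r).
\]
If $\Sigma_r$ is not a sphere, then $A_r\in R'_{12}$. If it is a sphere, then $A_r=B/(X_1-X_2)$ with $B\in R'_{12}$, and
\[
A_r+\tau A_r=\frac{B-\tau B}{X_1-X_2}\in R'_{12}.
\]
Thus $\kup{F}\in R$. For the foams of \cite{KR1}, formula \eqref{eq:eval} read modulo two is the definition of the evaluation given there.
\end{proof}

\begin{rmk}\label{rmk:ratio}
Suppose that $F$ has no dots and that $\Sigma$ is a spherical component of $F_{ij}(c)$. By \eqref{eq:ratio} and Lemma~\ref{lem:sym}, the ratio $\kup{F,c^\Sigma}/\kup{F,c}$ takes the value $-1$ on the hyperplane $X_i=X_j$.
\end{rmk}

\begin{exa}\label{exa:theta}
Let $N=3$ and let $F$ be the $\Theta$-foam, with top, middle and bottom disks colored $p,q,r$. Probe the upper ball and the middle disk through the top disk, the lower ball through the bottom disk, and the two outer disks from outside. Then
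\[
s=(3-p)+(3-r)+[p<r],
\]
which is odd exactly when the permutation $(p,q,r)$ is even. With $n_1,n_2,n_3$ dots on the three disks,
\[
\kup{F}=-\frac{\det\big(X_j^{n_i}\big)_{i,j}}{(X_1-X_2)(X_1-X_3)(X_2-X_3)} .
\]
The dot distributions $(2,1,0)$ and $(0,1,2)$ give $-1$ and $1$, although a rotation takes one to the other. So no choice of the constant in \eqref{eq:sign} for undotted foams makes the evaluation an isotopy invariant of foams without signs.
\end{exa}

\subsection{State spaces}

A foam from $\Gamma_0$ to $\Gamma_1$ is defined in the same way inside $\RR^2\times[0,1]$. Near the two boundary planes it is a product over $\Gamma_0$ and $\Gamma_1$, without dots. To define its degree and its markings, we use the strata of the half-open slab $\RR^2\times[0,1)$. Lemma~\ref{lem:probe} holds with the same proof, so sign functions are again unique up to a constant.

When two foams are composed, their half-open slabs are disjoint and $\chi_c$ is additive. The degrees therefore add, and the union of two markings is a marking. Thus the sum of sign functions on the two pieces is a sign function on the composite. The cylinder $\Gamma\times[0,1]$ has the empty marking, with $s=0$. We obtain a category whose objects are planar webs and whose morphisms are signed foams $(F,s)$, up to isotopy rel boundary. We usually omit $s$ from the notation.

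Let $c$ be a coloring of a signed foam $F$ that restricts to $t_0$ on $\Gamma_0$ and to $t_1$ on $\Gamma_1$. Put
\[
Z(F,c)=(-1)^{s(c)}P(F,c)\prod_{i<j}(X_i-X_j)^{-(\chi(F_{ij}(c))+d_{ij}(t_0)-d_{ij}(t_1))/2}\in R''.
\]
The exponents are integers, since $F_{ij}(c)$ is an orientable surface with $d_{ij}(t_0)+d_{ij}(t_1)$ boundary circles. Let $Z(F)$ be the matrix whose $(t_1,t_0)$ entry is the sum of the $Z(F,c)$ over such $c$. Every factor in $Z(F,c)$ is multiplicative under gluing, so
\[
Z(GF)=Z(G)Z(F).
\]
For a closed foam, $Z(F)=\kup{F}$.

We now apply the universal construction \cite{BHMV,Kh}. The \emph{state space} $\kup{\Gamma}$ is the quotient of the free graded $R$-module on signed foams $F\colon\varnothing\to\Gamma$ by the combinations $\sum a_FF$ with
\[
\sum a_F\kup{GF}=0\quad\text{for all signed foams }G\colon\Gamma\to\varnothing .
\]
A signed foam $F$ acts by composition, as a homomorphism of degree $d(F)$. This defines the functor $\kup{\bullet}$.

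\section{State spaces of webs}\label{sec:spaces}

\subsection{Rank}

Let $H_t\subset S_N$ be the stabilizer of a coloring $t$ of $\Gamma$. It is the product of the symmetric groups on the classes of the relation $\Gamma_{ij}(t)=\varnothing$.

We use the following classical facts \cite{Dem}, which amount to Poincar\'e duality in the equivariant cohomology of a partial flag variety. Let $H=S_{n_1}\times\dots\times S_{n_r}$ be a standard Young subgroup of $S_N$, and let $\Delta_H$ be the product of the $X_i-X_j$ over $i<j$ in different blocks. Then $(R')^H$ is a free graded $R$-module of rank $N!/|H|$, and
\begin{equation}\label{eq:gysin}
(p,q)\longmapsto\sum_{w\in S_N/H}w\big(pq/\Delta_H\big)
\end{equation}
is a perfect $R$-valued pairing on it.

\begin{lem}\label{lem:cap}
For every $t\in\adm(\Gamma)$ there are a foam $U_t\colon\varnothing\to\Gamma$ without dots and a coloring $c_t$ of $U_t$ that extends $t$ and has stabilizer $H_t$.
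\end{lem}

\begin{proof}
Choose a box $B$ in the lower half of the slab whose top face contains $\Gamma\times\{1/2\}$ in its interior, and put
\[
U_t=\partial B\cup\big(\Gamma\times[1/2,1]\big).
\]
Color the vertical facets by $t$. For each face $r$ of $\Gamma$, choose a generic path in the plane from infinity to $r$. Color the corresponding facet of $\partial B$ by the sum $\rho(r)$ of the colors crossed by this path. These colors are fixed by $H_t$, and we use them to define the thicknesses.

If an edge $e$ has the faces $r,r'$ on its two sides, then $t(e)+\rho(r)+\rho(r')\in\{0,\one\}$ by \eqref{eq:flow}. This defines the parity of the seam $e\times\{1/2\}$. The singular points are the $v\times\{1/2\}$, for vertices $v$ of $\Gamma$. The link of such a point is a tetrahedron, or a $\Theta$-graph with one bivalent vertex, so it is Kempe-small. Adorn it with the class of the coloring just constructed.
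\end{proof}

\begin{prop}\label{prop:rank}
The $R$-module $\kup{\Gamma}$ is finitely generated and torsion-free, and
\[
\kup{\Gamma}[\D^{-1}]\cong\bigoplus_t(R'')^{H_t},
\]
where $t$ runs over representatives of the $S_N$-orbits in $\adm(\Gamma)$. This is a free $R[\D^{-1}]$-module of rank $|\adm(\Gamma)|$.
\end{prop}

\begin{proof}
Put $n=|\adm(\Gamma)|$. The right-hand side is free of rank $\sum_tN!/|H_t|=n$.

For a set $A$ of $a$ pigments, consider
\[
\delta_A(Y_1,\dots,Y_a)=\frac{\prod_{l=1}^a\prod_{j\notin A}(Y_l-X_j)}{\prod_{i\in A}\prod_{j\notin A}(X_i-X_j)} .
\]
This is an $R''$-linear combination of symmetric polynomials in the $Y_l$, hence of dots on a facet of thickness $a$. It takes the value $1$ on the color $A$ and $0$ on all other colors. Let $\delta_t$ be the product of the $\delta_{c_t(f)}$ over the facets $f$ of $U_t$.

Give $U_t$ and its mirror image $\overline{U}_t$ any signs. Placing $\delta_t$ on $U_t$ kills every coloring but $c_t$. The resulting column vector is the basis vector of $t$ in $(R'')^n$ times the unit $Z(U_t,c_t)$. The same argument applies to $\overline{U}_t$. So the columns $Z(F)$ for $F\colon\varnothing\to\Gamma$ span $(R'')^n$ over $R''$, and so do the rows $Z(G)$ for $G\colon\Gamma\to\varnothing$.

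It follows that $F\mapsto Z(F)$ identifies $\kup{\Gamma}$ with the $R$-span $M$ of the columns. Choose $n$ linearly independent rows $Z(G)$. By Theorem~\ref{thm:main}, they embed $M$ in $R^n$. Hence $M$ is finitely generated, torsion-free and of rank at most $n$.

For $m\in M$ put $\lambda_t(m)=Z(\overline{U}_t,c_t)\,m(t)$. When $m=Z(F)$, this is the sum of the $\kup{\overline{U}_tF,c}$ over the colorings $c$ that equal $c_t$ on $\overline{U}_t$. This set of colorings is preserved by $H_t$, so $\lambda_t(m)$ is $H_t$-invariant by Lemma~\ref{lem:sym}. We get a homomorphism
\[
\lambda\colon M[\D^{-1}]\longrightarrow\bigoplus_t(R'')^{H_t}.
\]

Given $h\in(R'')^{H_t}$, form $\sum_{w\in S_N/H_t}w(h\delta_t)$, where $w$ acts on the coefficients. This combination of dots has symmetric coefficients. Placed on $U_t$, it gives an element $m\in M[\D^{-1}]$ supported on the orbit of $t$, with
\[
\lambda_t(m)=h\kup{\overline{U}_tU_t,\,c_t\cup c_t}.
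\]
The last factor is a unit of $(R'')^{H_t}$, so $\lambda$ is surjective. A surjection from a torsion-free module of rank at most $n$ onto a free module of rank $n$ is an isomorphism.
\end{proof}

\begin{rmk}\label{rmk:ordinary}
For thin webs one can run the universal construction with only the foams of \cite{KR1}, equipped with signs. Proposition~\ref{prop:rank} holds for these state spaces too. Indeed, in Lemma~\ref{lem:cap} replace $\rho(r)$ by whichever of $\rho(r)$ and $\rho(r)+\one$ has at most one element. Then delete the facets of thickness zero and forget the bivalent seams. What remains is a foam as in \cite{KR1}, and the proof goes through. By Theorem~\ref{thm:main}, the reductions of these state spaces modulo two surject onto those of \cite{KR1} over $\FF_2$.
\end{rmk}

\subsection{Kempe-small webs}

Write $[n]=q^{n-1}+q^{n-3}+\dots+q^{1-n}$ and $[n]!=[1][2]\cdots[n]$. The next statement extends the computation for the dodecahedron in \cite{KR2}, and completes the proof of Theorem~\ref{thm:spaces}.

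\begin{prop}\label{prop:cones}
Let $\Gamma$ be a connected web. A small Kempe class $\kappa$ of $\Gamma$, with stabilizers conjugate to $S_{n_1}\times\dots\times S_{n_r}$, determines a free direct summand of $\kup{\Gamma}$ of graded rank
\[
\frac{[N]!}{[n_1]!\cdots[n_r]!}.
\]
If $\Gamma$ is Kempe-small, $\kup{\Gamma}$ is the direct sum of these summands.
\end{prop}

\begin{proof}
Choose $t\in\kappa$ such that $H=H_t$ is a standard Young subgroup. A homogeneous $p\in(R')^H$ defines a dot $wt\mapsto wp$. Let $C_\kappa(p)\colon\varnothing\to\Gamma$ be the cone over $\Gamma$, with its apex adorned by $\kappa$ and carrying this dot. Let $\overline{C}_\kappa(p)$ be its mirror image. Fix signs on both, independent of $p$. The degree of $C_\kappa(p)$ is $\deg p-\frac12\deg\Delta_H$.

The closed foam $\overline{C}_{\kappa'}(q)C_\kappa(p)$ has no coloring if $\kappa'\ne\kappa$. If $\kappa'=\kappa$, its colorings correspond to the elements of $\kappa$. For the coloring $t$, the surface $F_{ij}$ is a sphere when $i,j$ are in different blocks and is empty otherwise. By Lemma~\ref{lem:sym}, the evaluation is \eqref{eq:gysin} up to a fixed sign.

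Since this pairing is perfect, the cones define a split injection
\[
\bigoplus_\kappa(R')^{H}\longrightarrow\kup{\Gamma},
\]
the sum being over the small classes. The summand of $\kappa$ has rank $|\kappa|$ and, after the degree shift above, the stated graded rank. If $\Gamma$ is Kempe-small, a complement has rank zero and is torsion-free by Proposition~\ref{prop:rank}. It therefore vanishes.
\end{proof}

\begin{exa}
The thin dodecahedron has $60$ colorings, all small \cite[Section~3.2]{KR2}. Its state space is free over $\ZZ[X_1,X_2,X_3]^{S_3}$, of graded rank $10[2][3]$.

Now take $N=4$, with all edges of thickness two and all vertices even. By the description of colorings in Section~\ref{sec:thick}, each Tait coloring has one lift for each of the $2^{11}$ cycles modulo two in the graph, and every $\Gamma_{ij}$ is a Hamiltonian cycle. The state space is thus free of graded rank $\frac{60\cdot2^{11}}{24}\,[4]!=5120\,[4]!$.
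\end{exa}

\subsection{Direct sum decompositions for $SL(3)$}

Curly brackets denote sums of grading shifts. The following holds for $\kup{\bullet}$ and for the state spaces of Remark~\ref{rmk:ordinary}.

\begin{prop}\label{prop:three}
Let $\Gamma$ be a thin web with a face that is a disk bounded by a circle, a digon, a triangle or a square. In the first three cases, let $\Gamma'$ be obtained by deleting the circle, replacing the digon by an arc, or shrinking the triangle to a vertex. In the last case, let $\Gamma^v$ and $\Gamma^h$ be the two smoothings of the square. Then $\kup{\Gamma}$ is isomorphic, respectively, to
\[
\kup{\Gamma'}\{[3]\},\qquad\kup{\Gamma'}\{[2]\},\qquad\kup{\Gamma'},\qquad\kup{\Gamma^v}\oplus\kup{\Gamma^h}.
\]
\end{prop}

\begin{proof}
We use the standard foams $\iota_b\colon\Gamma_b\to\Gamma$ and $\pi_a\colon\Gamma\to\Gamma_a$ of \cite{Kh,KR1}, with any signs. Here $\Gamma_a$ runs over the listed summands, and the degrees of the $\iota_b$ are the listed shifts.

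We will show that the block matrix $(Z(\pi_a\iota_b))$ is triangular, and that its diagonal blocks are diagonal with entries $\pm1$. These blocks then act on state spaces as involutions, so $\bigoplus\iota_b$ is split injective. The numbers of Tait colorings add up in each case, so the complement vanishes by Proposition~\ref{prop:rank}.

Remark~\ref{rmk:ratio} also applies to $Z(F,c)$ when $F$ has boundary, as one sees by closing $F$ with the colored foams of Lemma~\ref{lem:cap}. It determines the relative signs in all the sums below. Throughout, $\{i,j,k\}=\{1,2,3\}$.

\emph{Circle.} Take a cup with $b$ dots and a cap with $2-a$ dots, for $0\le a,b\le2$. The composite is the identity foam together with a sphere carrying $n=2-a+b$ dots. Its matrix is diagonal, with entries
\[
\pm\sum_i\frac{X_i^n}{(X_i-X_j)(X_i-X_k)} .
\]
This is $0$ for $n<2$ and $\pm1$ for $n=2$.

\emph{Digon.} Create the digon with $b$ dots on one of its facets and remove it with $1-a$ dots on the same facet, for $0\le a,b\le1$. The composite has a bubble with $n=1-a+b$ dots. If the surrounding facet has color $i$, the entry is $\pm(X_j^n-X_k^n)/(X_j-X_k)$. This is $0$ for $n=0$ and $\pm1$ for $n=1$.

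\emph{Triangle.} Both foams have a single tetrahedral point. Each coloring of $\Gamma'$ extends uniquely over the composite, with the same bicolored surfaces as for the identity foam. The entries are $\pm1$.

\emph{Square.} The composite $\pi_v\iota_v$ consists locally of two sheets joined by a tube, with a disk closing each end of the tube. If the sheets have different colors, the coloring extends uniquely and the entry is $\pm1$. If both have color $i$, there are two extensions, and the entry is
\[
\pm\frac{(X_i-X_j)-(X_i-X_k)}{X_j-X_k}=\pm1 .
\]
The same holds for $\pi_h\iota_h$. The two mixed composites are saddles carrying an undotted bubble, and they vanish as in the digon case.
\end{proof}

In particular, a web that can be emptied by these reductions has a free state space, of the same graded rank as in characteristic two.

\section{Thick $SL(4)$ foams}\label{sec:thick}

In this section $N=4$, and $F$ is a closed foam all of whose facets have thickness two. Seams of both parities are allowed, so $F$ may have the defect lines of \cite{KPRS}. As before, $\{i,j,k\}=\{1,2,3\}$.

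Every color can be written uniquely as
\begin{equation}\label{eq:split}
\{i,j\}+\epsilon\one,\qquad k\in\{1,2,3\},\ \epsilon\in\FF_2 .
\end{equation}
A coloring $c$ of a web or a foam thus gives a pair $(\bar c,\epsilon)$, where $\bar c$ records $k$. Equation \eqref{eq:flow} splits into two conditions. The values of $\bar c$ must be distinct at a trivalent vertex and equal at a bivalent one, and the values of $\epsilon$ must add up to the parity. The bicolored subgraphs satisfy
\[
\Gamma_{ij}(c)=\Gamma_{k4}(c)=\Gamma_{ij}(\bar c).
\]

Let $\bar F$ be the $SL(3)$ foam with the same strata as $F$, without dots, with facets of thickness one, odd trivalent seams and even bivalent seams. Adorn a singular point $p$ with the class of $\bar t$, where $(\bar t,\epsilon_p)$ is any element of $\kappa(p)$.

The subgroup $S_3\subset S_4$ permutes the values of $\bar t$ and fixes $\epsilon_p$. The element $(i\,j)(k\,4)$ of the Klein group fixes $\bar t$ and adds to $\epsilon_p$ the indicator function of $\Gamma(p)_{ij}(\bar t)$. Together with zero, these three indicator functions form a group $V_p$ that depends only on the orbit of $\bar t$. Therefore $\kappa(p)=S_3\bar t\times(\epsilon_p+V_p)$, and
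\[
\adm(F)=\adm(\bar F)\times\Lambda .
\]
Here $\Lambda$ is the affine space, possibly empty, of $\FF_2$-valued functions $\epsilon$ on facets that have the prescribed sums at the seams and restrict to an element of $\epsilon_p+V_p$ at each singular point $p$.

We write $x_1,x_2,x_3$ for the variables of the $SL(3)$ theory. The cubic resolvent is the homomorphism
\[
\phi\colon\ZZ[x_1,x_2,x_3]\to\ZZ[X_1,\dots,X_4],\qquad\phi(x_k)=X_iX_j+X_kX_4 .
\]
It is equivariant for $S_4\to S_3$ and satisfies
\begin{equation}\label{eq:res}
\phi(x_i-x_j)=-(X_i-X_j)(X_k-X_4).
\end{equation}
On the color \eqref{eq:split}, a \emph{resolvent dot} takes the value $\phi(x_k)$. A \emph{linear dot} takes the value $\sum_{l\in A}X_l$ on a color $A$. Put $E_1=X_1+\dots+X_4$.

\begin{prop}\label{prop:thick}
For arbitrary dots on $F$,
\[
\kup{F}=\pm\sum_{\bar c\in\adm(\bar F)}\phi\big(\kup{\bar F,\bar c}\big)\sum_{\epsilon\in\Lambda}P\big(F,(\bar c,\epsilon)\big).
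\]
Suppose that $\Lambda$ is nonempty, of dimension $m$, and choose $m$ facets on which the values of $\epsilon$ are affine coordinates on $\Lambda$. Let $F$ carry one linear dot on each of $l$ of these facets, and otherwise only resolvent dots. Then
\[
\kup{F}=\pm\,2^{m-l}E_1^{\,l}\;\phi\big(\kup{\bar F^\bullet}\big),
\]
where $\bar F^\bullet$ is $\bar F$ with an ordinary dot in place of each resolvent dot.
\end{prop}

\begin{proof}
We have $F_{ij}(c)=F_{k4}(c)=\bar F_{ij}(\bar c)$. By \eqref{eq:res}, the denominator for $c$ is the image under $\phi$ of the denominator for $\bar c$, times $(-1)^e$ with
\[
e=\tfrac12\sum_{i<j}\chi(\bar F_{ij}(\bar c)).
\]
The number $e=-d(\bar F)/2$ does not depend on the coloring. It remains to show that the two sign functions differ by a constant.

Use the same probes for both foams. For a probe $\gamma$ ending on $\sigma$, let $\eta\in\FF_2^3$ be the vector whose coordinate $\eta_k$ counts the crossings of $\gamma$ with $\bar F_{ij}$. Note that $\eta_1+\eta_2+\eta_3=0$. For $F$, the vector $\rho(\gamma)$ is $(\eta,0)$ up to a multiple of $\one$. For $\bar F$, it is $\eta+n\one$, where $n$ is the total number of crossings and is independent of the coloring. There are three cases.
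\begin{itemize}
\item If $\sigma$ is a region, $s_\gamma$ equals $\eta_1+\eta_3=\eta_2$ for $F$, and $\eta_2+n$ for $\bar F$.
\item If $\bar c$ takes only the value $k$ near $\sigma$, the equivalent pairs for $F$ are $\{i<j\}$ and $\{k<4\}$. Then $s_\gamma$ equals $\eta_i+\eta_k$ for $F$, and $\eta_i+n$ for $\bar F$. We say that $\sigma$ has type $k$.
\item Otherwise $\bar c$ takes all three values near $\sigma$. There are no equivalent pairs, and $s_\gamma=0$ for both foams.
\end{itemize}
Up to a constant, the difference of the sign functions is therefore the sum of $\chi_c(\sigma)$ over all $k$ and all strata of type $k$ with $\eta_k=1$.

Let $O_k$ be the set of points off $\bar F_{ij}$ that are enclosed by an odd number of its components. It is the interior of a compact three-manifold with boundary $\bar F_{ij}$, so $\chi_c(O_k)=-\chi(\bar F_{ij})/2$. It consists of the regions with $\eta_k=1$ and the strata of type $k$ with $\eta_k=1$. Each region lies in zero or two of the sets $O_k$. The sum in question is thus congruent to $\sum_k\chi_c(O_k)=-e$, which is constant. This proves the first formula.

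For the second formula, resolvent dots do not depend on $\epsilon$. Summing over one coordinate of $\Lambda$ gives $(X_i+X_j)+(X_k+X_4)=E_1$ if the corresponding facet has a linear dot, and $2$ otherwise.
\end{proof}

For $l=m$ the second formula has no factor of $2$, so it also gives a relation between the evaluations over $\FF_2$, the setting of the question in \cite{KPRS}.

\end{document}
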